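\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theomain}{Theorem}
\renewcommand{\thetheomain}{\Alph{theomain}}
\newtheorem*{assumption}{Standing Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\proba}{\mathcal{P}}
\newcommand{\wass}{\operatorname{W}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\basin}{\operatorname{Ba}}
\newcommand{\po}{\operatorname{p\omega}}
\newcommand{\sd}{\mathbin{\triangle}}
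\newcommand{\by}{\mathbf{y}}

\title{Lifting measures along shrinking fibers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kloeckner proved that when a dynamical system shrinks the fibers of a factor map, each invariant measure of the factor has exactly one invariant lift, and that the two measures share their main ergodic properties. We give a short elementary proof, which needs neither optimal transportation, nor disintegration, nor the relative variational principle.

The lift is obtained by iterating from the past. Its uniqueness, its attracting property, and the preservation of ergodicity, weak mixing, strong mixing and entropy then all follow from one pair of inclusions between sets. For entropy, this removes a continuity assumption. We also correct one clause of the original statement: for discontinuous systems, the lift need not depend continuously on the measure.
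\end{abstract}

\tableofcontents

\section{Introduction}

Consider compact metric spaces $X$ and $Y$, Borel maps $T:X\to X$ and $S:Y\to Y$, and a continuous surjection $\pi:X\to Y$ with $\pi T=S\pi$. Suppose that the images under $T^n$ of the fibers $\pi^{-1}(y)$ become uniformly small. The point $\pi(x)$ may then say little about $x$, but it determines $T^nx$ up to a small error; and under an invariant measure, $x$ and $T^nx$ have the same law. The purpose of this article is to show that this remark, applied directly to sets, is enough to carry the basic ergodic theory of $S$ over to $T$.

The passage from such a factor to its extension is classical for shifts \cite{Bow}, and has been developed for singular-hyperbolic attractors \cite{APPV} and hyperbolic skew products \cite{BM}. The general statement is due to Kloeckner \cite{Klo}.

\subsection{Shrinking fibers and the main result}

We keep the notation of \cite{Klo}. Thus $\proba(X)$ is the space of Borel probability measures on $X$ with the weak-$*$ topology, and $\proba_T(X)$ is the subspace of $T$-invariant ones. A \emph{lift} of $\check\mu\in\proba(Y)$ is any $\nu\in\proba(X)$, invariant or not, such that $\pi_*\nu=\check\mu$.

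\begin{definition}
The extension $T$ has \emph{shrinking fibers} if its restriction to each fiber is continuous and there are numbers $a_n\to0$ such that
\begin{equation}\label{eq:shrink}
d(T^nx,T^nx')\le a_n\qquad\text{whenever }\pi(x)=\pi(x').
\end{equation}
\end{definition}

In \cite{Klo} the restrictions are also required to have a common modulus of continuity, which we shall not need.

\begin{theomain}\label{theo:main}
Let $T$ have shrinking fibers. Every $\check\mu\in\proba_S(Y)$ has exactly one $T$-invariant lift $\mu$, and $T^n_*\nu\to\mu$ for every lift $\nu$ of $\check\mu$. The resulting continuous bijection $\pi_*:\proba_T(X)\to\proba_S(Y)$ is a homeomorphism if $T$ is continuous; in general, it is one if and only if $\proba_T(X)$ is closed in $\pi_*^{-1}(\proba_S(Y))$. Furthermore:
\begin{enumerate}
\item\label{it:mixing} $\mu$ is ergodic (respectively weakly mixing, strongly mixing) if and only if $\check\mu$ is;
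\item\label{it:physical} when $T$ is continuous and $\pi$ is non-singular for given reference measures on $X$ and $Y$, $\mu$ is physical (respectively observable) if and only if $\check\mu$ is;
\item\label{it:entropy} the Kolmogorov--Sinai entropies of $\mu$ and $\check\mu$ are equal.
\end{enumerate}
\end{theomain}

This is the main lifting theorem of \cite[Section 1.1]{Klo}, with two changes in the conclusions. First, item \ref{it:entropy} is obtained there only for continuous $S$ and $T$. Second, $\pi_*$ is said there to be a homeomorphism without any condition. That clause is false in this generality, as Example \ref{ex} shows. Its proof \cite[Corollary 3.3]{Klo} uses the compactness of $\proba_T(X)$, which implies our condition but can fail when $T$ is discontinuous.

Kloeckner deduces existence and uniqueness from a quantitative statement under an averaged hypothesis \cite[Theorem 3.1]{Klo}. We do not need it for Theorem \ref{theo:main}, but it takes only a few more lines. It involves the Wasserstein distance
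\[\wass(\nu,\nu')=\sup\{|\nu(f)-\nu'(f)| : f \text{ is $1$-Lipschitz}\},\]
which metrizes the weak-$*$ topology.

\begin{theomain}\label{theo:average}
Let $T$ be continuous on each fiber and let $\check\mu\in\proba_S(Y)$. Put $D_n(y)=\diam T^n(\pi^{-1}(y))$ and suppose that $\check\mu(D_n)\le\bar a_n$, where $\bar a_n\to0$. Then $\check\mu$ has exactly one invariant lift $\mu$, and $\wass(T^n_*\nu,\mu)\le\bar a_n$ for all lifts $\nu$ of $\check\mu$ and all $n$.
\end{theomain}

The further results of \cite{Klo}, on transfer operators, equilibrium states and rates of decay of correlations, are not considered here.

\subsection{An example}

\begin{example}\label{ex}
Let $S$ be the identity of $Y=[0,1]$, let $X=[0,1]\times\{0,1\}$, and let $\pi$ be the first projection. Set
\[T(0,i)=(0,1),\qquad T(y,i)=(y,0)\quad\text{for }y>0.\]
This Borel map is constant on each fiber, so it has shrinking fibers, in the sense of \cite{Klo} as well. The invariant measures $\delta_{(1/j,0)}$ converge to $\delta_{(0,0)}$, which is not invariant. Thus $\proba_T(X)$ is not compact, and cannot be homeomorphic to $\proba_S(Y)=\proba(Y)$.
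\end{example}

\subsection{Comparison with earlier proofs}

In \cite{Klo}, the lift is a fixed point for a Wasserstein distance in which mass moves along fibers. Completeness of this distance is proved by disintegration and a measurable choice of optimal transport plans. Four separate arguments follow: ergodicity is treated through extreme points, weak mixing through $T\times T$, strong mixing through averages on fibers, and entropy through the relative variational principle of Ledrappier and Walters \cite{LW}.

Recent treatments of related cases use similar tools. For continuous maps contracting the fibers uniformly, Ferreira \cite[Sections 4 and 5]{Fer} gets existence from the Krylov--Bogolyubov argument, uniqueness from disintegration and a coupling, and entropy from \cite{LW}. For skew products contracting on average, Alves and Bahsoun \cite{AB} find a fixed point in a space of measure-valued functions with a Wasserstein metric.

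Our proof has two ingredients. The first one, used only for existence, is borrowed: it is the backward iteration of Letac \cite{Let} (see also \cite{DF}), performed on Rokhlin's natural extension \cite{Rok}. The closest instance is due to D\'iaz and Matias \cite[Theorem 3]{DM}, who obtain in this way the unique and attracting lift for step skew products over a two-sided shift. Their base is invertible, so that the lift lives on a graph and is isomorphic to the base measure. This need not happen here.

The second ingredient is Lemma \ref{lemm:sandwich}: for a closed set $K$, some union of fibers lies between $T^{-n}K$ and the preimage under $T^n$ of a small neighborhood of $K$. It is a version for sets of the familiar fact that $f\circ T^n$ is almost constant on fibers when $f$ is continuous; see \cite[Section 6.1]{APPV}, \cite[Lemma 8.2]{AGY} and \cite[Section 4.1]{Klo}. Our contribution is to observe that this lemma replaces both the metric argument for uniqueness and the four arguments listed above. The way we draw mixing and entropy from it is modeled on the classical comparison of a system with its natural extension \cite{Rok}, though no result of that theory is used. For physicality and observability we only condense Kloeckner's argument.

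\subsection{Organization of the article}

Section \ref{sec:prelim} gives the remaining definitions and the textbook facts we rely on. Section \ref{sec:lift} proves the first part of Theorem \ref{theo:main}, and Section \ref{sec:properties} its three items. Theorem \ref{theo:average} is proved in Section \ref{sec:average}.

\section{Preliminaries}\label{sec:prelim}

Nothing in this section is new, and none of it involves the shrinking of fibers.

\subsection{Measures, sections, backward orbits}\label{sec:def-measures}

We use the following facts about compact metric spaces \cite[Chapters II and V]{Par}.
\begin{itemize}
\item The space $\proba(X)$ is compact, and the measure of a Borel set is the supremum of the measures of its closed subsets.
\item (Portmanteau theorem.) If $\limsup_n\nu_n(K)\le\mu(K)$ for all closed $K$, then $\nu_n\to\mu$ in $\proba(X)$.
\item (Kolmogorov's theorem.) If $m_n\in\proba(Y^{n+1})$, $n\ge0$, and deleting the last coordinate sends $m_{n+1}$ to $m_n$, then there is a unique $m\in\proba(Y^{\mathbb N})$ under which the first $n+1$ coordinates have law $m_n$ for every $n$.
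\end{itemize}
For completeness we include the classical proofs of the next two lemmas.

\begin{lemma}\label{lemm:section}
There is a Borel map $\sigma:Y\to X$, called a section, such that $\pi\sigma(y)=y$ for all $y$.
\end{lemma}

\begin{proof}
Like every non-empty compact metric space, $X$ is the image of the Cantor set $C\subset[0,1]$ under a continuous map $g$. Let $t(y)=\min\{s\in C:\pi g(s)=y\}$. The sets $\{t\le s\}=\pi g(C\cap[0,s])$ are compact, so $t$ is Borel. Take $\sigma=g\circ t$.
\end{proof}

We fix such a section. The set of backward orbits
\[\Omega=\{\by=(y_0,y_1,\dots)\in Y^{\mathbb N} : Sy_{n+1}=y_n\text{ for all }n\}\]
is Borel, and is mapped into itself by the shift $\theta(y_0,y_1,\dots)=(y_1,y_2,\dots)$.

\begin{lemma}\label{lemm:past}
For each $\check\mu\in\proba_S(Y)$ there is a $\theta$-invariant probability measure $m$ on $\Omega$ under which every coordinate has law $\check\mu$.
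\end{lemma}

\begin{proof}
Let $m_n$ be the image of $\check\mu$ under $y\mapsto(S^ny,\dots,Sy,y)$. Since $S_*\check\mu=\check\mu$, deleting the last coordinate sends $m_{n+1}$ to $m_n$, and Kolmogorov's theorem provides $m$. Deleting the first coordinate also sends $m_{n+1}$ to $m_n$, so $\theta_*m=m$. Finally $m_0=\check\mu$, and each relation $Sy_{n+1}=y_n$ holds almost surely.
\end{proof}

\subsection{Mixing, entropy}\label{sec:def-mixing}

For $\mu\in\proba_T(X)$ and Borel sets $A,A'$, put
\[c_j^\mu(A,A')=\mu(A\cap T^{-j}A')-\mu(A)\mu(A').\]
The measure $\mu$ is respectively ergodic, weakly mixing or strongly mixing exactly when all these sequences satisfy
\begin{equation}\label{eq:mixing}
\frac1N\sum_{j<N}c_j\to0,\qquad \frac1N\sum_{j<N}|c_j|\to0,\qquad\text{or}\qquad c_j\to0
\end{equation}
\cite[Chapter 1]{Wal}. Each of the three conditions passes to uniform limits of sequences.

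For a finite Borel partition $\alpha$, put $H_\mu(\alpha)=-\sum_{A\in\alpha}\mu(A)\log\mu(A)$ and $h_\mu(\alpha)=\lim_N\frac1NH_\mu(\bigvee_{j<N}T^{-j}\alpha)$. The Kolmogorov--Sinai entropy is $h(T,\mu)=\sup_\alpha h_\mu(\alpha)\in[0,\infty]$. Refining $\alpha$ does not decrease $h_\mu(\alpha)$, and
\begin{equation}\label{eq:entropy}
h_\mu(T^{-1}\alpha)=h_\mu(\alpha),\qquad h_\mu(\alpha\vee\alpha')\le h_\mu(\alpha)+H_\mu(\alpha')
\end{equation}
\cite[Theorem 4.12]{Wal}. The same notation is used for $S$.

\subsection{Physicality, observability}\label{sec:def-physical}

Given reference measures $\lambda_X$ and $\lambda_Y$, the map $\pi$ is \emph{non-singular} if $\pi_*\lambda_X$ and $\lambda_Y$ have the same null sets. Let $\po_T(x)$ be the set of cluster points of the empirical measures $e_n^T(x)=\frac1n\sum_{j<n}\delta_{T^jx}$. For $\mu\in\proba_T(X)$ and $U\subset\proba(X)$, set
\[\basin_T(\mu)=\{x:\po_T(x)=\{\mu\}\},\qquad V_T(U)=\{x:\po_T(x)\cap U\ne\varnothing\}.\]
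The measure $\mu$ is \emph{physical} if $\lambda_X(\basin_T(\mu))>0$. It is \emph{observable} \cite{CE} if $\lambda_X(V_T(U))>0$ for every open neighborhood $U$ of $\mu$.

These sets are Borel. Indeed $\basin_T(\mu)=\{x:\wass(e^T_n(x),\mu)\to0\}$. If $U$ is the open ball of center $\nu$ and radius $\varepsilon$, then $V_T(U)=\{x:\liminf_n\wass(e_n^T(x),\nu)<\varepsilon\}$, which is the $\varepsilon$-basin of \cite{Klo}; and every open set is a countable union of balls.

\section{The invariant lift}\label{sec:lift}

From the preliminaries, this section needs only Subsection \ref{sec:def-measures}.

\begin{assumption}
In Sections \ref{sec:lift} and \ref{sec:properties}, $T$ has shrinking fibers and $\check\mu\in\proba_S(Y)$.
\end{assumption}

\subsection{Existence}

\begin{proposition}\label{prop:existence}
The measure $\check\mu$ has a $T$-invariant lift.
\end{proposition}

\begin{proof}
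For $\by\in\Omega$ put $\Phi_n(\by)=T^n\sigma(y_n)$, a point of the compact fiber $\pi^{-1}(y_0)$. If $k\ge n$, then $T^{k-n}\sigma(y_k)$ and $\sigma(y_n)$ both lie over $y_n$, so
\begin{equation}\label{eq:cauchy}
d(\Phi_k(\by),\Phi_n(\by))\le\diam T^n(\pi^{-1}(y_n)).
\end{equation}
The right-hand side is at most $a_n$. Hence $\Phi_n$ converges to a Borel map $\Phi:\Omega\to X$ with $\pi\Phi(\by)=y_0$.

We have $\Phi_{n+1}(\by)=T\Phi_n(\theta\by)$. The points $\Phi_n(\theta\by)$ and their limit all lie in the single fiber $\pi^{-1}(y_1)$, on which $T$ is continuous, so $\Phi=T\Phi\theta$. With $m$ as in Lemma \ref{lemm:past}, the measure $\mu=\Phi_*m$ is a lift of $\check\mu$, and $\mu=T_*\Phi_*\theta_*m=T_*\mu$.
\end{proof}

\subsection{Uniqueness and convergence}

For a closed set $K\subset X$, write $K^r=\{x:d(x,K)\le r\}$, with $\varnothing^r=\varnothing$. For any $\mu\in\proba(X)$ we have $\mu(K^r)\to\mu(K)$ as $r\to0$.

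\begin{lemma}\label{lemm:sandwich}
For every closed $K\subset X$ there are Borel sets $B_n\subset Y$ such that
\[T^{-n}K\subset\pi^{-1}B_n\subset T^{-n}K^{2a_n}.\]
\end{lemma}

\begin{proof}
Take $B_n=\{y:T^n\sigma(y)\in K^{a_n}\}$. Both inclusions hold because $d(T^nx,T^n\sigma\pi(x))\le a_n$ for all $x$, by \eqref{eq:shrink}.
\end{proof}

\begin{proposition}\label{prop:unique}
If $\mu$ is an invariant lift of $\check\mu$ and $\nu$ is any lift, then $T^n_*\nu\to\mu$. In particular, $\mu$ is the only invariant lift.
\end{proposition}

\begin{proof}
For every closed set $K$, Lemma \ref{lemm:sandwich} and the invariance of $\mu$ give
\[T^n_*\nu(K)\le\nu(\pi^{-1}B_n)=\mu(\pi^{-1}B_n)\le\mu(K^{2a_n})\longrightarrow\mu(K),\]
and the portmanteau theorem applies. If $\nu$ is invariant, then $\nu=T_*^n\nu\to\mu$.
\end{proof}

Projections of invariant measures are invariant and $\pi$ is continuous, so we now know that $\pi_*:\proba_T(X)\to\proba_S(Y)$ is a continuous bijection.

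\begin{corollary}\label{coro:homeo}
This bijection is a homeomorphism if and only if $\proba_T(X)$ is closed in $\pi_*^{-1}(\proba_S(Y))$. This is the case when $T$ is continuous.
\end{corollary}

\begin{proof}
Assume closedness, and let $\mu_j,\mu\in\proba_T(X)$ satisfy $\pi_*\mu_j\to\pi_*\mu$. Any cluster point of $(\mu_j)$ in the compact space $\proba(X)$ is a lift of $\pi_*\mu$, hence is invariant, hence equals $\mu$. So $\mu_j\to\mu$.

Conversely, assume the inverse is continuous, and let invariant measures $\mu_j$ converge to some $\nu$ with $\pi_*\nu\in\proba_S(Y)$. They also converge to the invariant lift of $\pi_*\nu$, so $\nu$ is invariant.

When $T$ is continuous, so is $T_*$, and its set of fixed points $\proba_T(X)$ is closed.
\end{proof}

\section{Properties shared by a measure and its lift}\label{sec:properties}

Here $\mu$ is the invariant lift of $\check\mu$, and we use Subsections \ref{sec:def-mixing} and \ref{sec:def-physical}. Items \ref{it:mixing} and \ref{it:entropy} of Theorem \ref{theo:main} both come from the following consequence of Lemma \ref{lemm:sandwich}.

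\begin{lemma}\label{lemm:approx}
Let $A\subset X$ be Borel and $\varepsilon>0$. For every large enough $n$ there is a Borel set $B\subset Y$ with $\mu(T^{-n}A\sd\pi^{-1}B)<\varepsilon$.
\end{lemma}

\begin{proof}
Choose a closed $K\subset A$ with $\mu(A\setminus K)<\varepsilon$, and take $B_n$ from Lemma \ref{lemm:sandwich}. Both $T^{-n}A$ and $\pi^{-1}B_n$ lie between $T^{-n}K$ and $T^{-n}(A\cup K^{2a_n})$. By invariance, their symmetric difference has measure at most $\mu(A\setminus K)+\mu(K^{2a_n}\setminus K)$, which is less than $\varepsilon$ for large $n$.
\end{proof}

\subsection{Ergodicity and mixing}

\begin{proposition}
The measure $\mu$ is ergodic (respectively weakly mixing, strongly mixing) if and only if $\check\mu$ is.
\end{proposition}

\begin{proof}
Since $c_j^{\check\mu}(B,B')=c_j^\mu(\pi^{-1}B,\pi^{-1}B')$, each property passes from $\mu$ to $\check\mu$.

Conversely, given $A,A'$ and $\varepsilon$, take $B,B'$ from Lemma \ref{lemm:approx} with a common $n$. By invariance, $c_j^\mu(A,A')=c_j^\mu(T^{-n}A,T^{-n}A')$. Replacing $T^{-n}A,T^{-n}A'$ by $\pi^{-1}B,\pi^{-1}B'$ changes each of the two terms of $c_j^\mu$ by at most $2\varepsilon$, so
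\[\sup_{j\ge0}\,\bigl|c_j^\mu(A,A')-c_j^{\check\mu}(B,B')\bigr|\le4\varepsilon.\]
As the conditions \eqref{eq:mixing} pass to uniform limits, each property passes from $\check\mu$ to $\mu$.
\end{proof}

\subsection{Entropy}

\begin{proposition}
We have $h(T,\mu)=h(S,\check\mu)$.
\end{proposition}

\begin{proof}
Every finite partition $\beta$ of $Y$ satisfies $h_{\check\mu}(\beta)=h_\mu(\pi^{-1}\beta)$, so $h(S,\check\mu)\le h(T,\mu)$.

Conversely, let $\alpha=\{A_1,\dots,A_r\}$ be a partition of $X$ and $0<\varepsilon<\frac12$. Lemma \ref{lemm:approx} gives $n$ and $B_1,\dots,B_r$ such that each $E_i=T^{-n}A_i\sd\pi^{-1}B_i$ has measure less than $\varepsilon$. Let $\beta$ be the partition of $Y$ generated by the $B_i$. As $T^{-n}A_i=\pi^{-1}B_i\sd E_i$, the partition $\pi^{-1}\beta\vee\bigvee_i\{E_i,X\setminus E_i\}$ refines $T^{-n}\alpha$. By \eqref{eq:entropy},
\begin{align*}
h_\mu(\alpha)=h_\mu(T^{-n}\alpha)
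&\le h_\mu(\pi^{-1}\beta)+\sum_{i=1}^rH_\mu(\{E_i,X\setminus E_i\})\\
&\le h(S,\check\mu)+r\bigl(-\varepsilon\log\varepsilon-(1-\varepsilon)\log(1-\varepsilon)\bigr).
\end{align*}
Let $\varepsilon\to0$, then take the supremum over $\alpha$.
\end{proof}

\subsection{Physicality and observability}

\begin{proposition}
Let $T$ be continuous and $\pi$ non-singular. Then $\mu$ is physical (respectively observable) if and only if $\check\mu$ is.
\end{proposition}

\begin{proof}
Since $T$ is continuous and $T_*e_n^T(x)-e_n^T(x)=\frac1n(\delta_{T^nx}-\delta_x)$, we have $\po_T(x)\subset\proba_T(X)$. Since $\pi_*e_n^T(x)=e_n^S(\pi x)$ and $\proba(X)$ is compact,
\[\po_S(\pi x)=\pi_*\po_T(x)\subset\proba_S(Y).\]
As $\pi$ is onto, observability can therefore be tested on relatively open neighborhoods, in $\proba_T(X)$ and in $\proba_S(Y)$. These correspond to each other under $\pi_*$ by Corollary \ref{coro:homeo}. The displayed identity and the injectivity of $\pi_*$ on $\proba_T(X)$ give
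\[\basin_T(\mu)=\pi^{-1}\basin_S(\check\mu),\qquad V_T(U)=\pi^{-1}V_S(\pi_*U)\quad\text{for }U\subset\proba_T(X).\]
Both equivalences now follow from non-singularity.
\end{proof}

This completes the proof of Theorem \ref{theo:main}.

\section{Fibers shrunk on average}\label{sec:average}

We now drop \eqref{eq:shrink}. We reuse the construction of Proposition \ref{prop:existence}, together with upper and lower envelopes along fibers as in \cite[Section 6.1]{APPV}.

\begin{proof}[Proof of Theorem \ref{theo:average}]
We first settle measurability. Let $F$ range over the closed balls of $X$ with positive rational radius and center in a countable dense set. Apply Lemma \ref{lemm:section} to $\pi:F\to\pi(F)$, and extend the resulting map by $\sigma$ outside $\pi(F)$. This gives countably many Borel sections whose values are dense in every fiber. Hence, if $u:X\to\mathbb R$ is Borel and continuous on each fiber, then
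\[u^-(y)=\min_{\pi^{-1}(y)}u,\qquad u^+(y)=\max_{\pi^{-1}(y)}u\]
are Borel. Since $T$ maps fibers into fibers, $T^n$ is continuous on each fiber, and $D_n$ is Borel for the same reason.

With $m$ as in Lemma \ref{lemm:past}, we have $\int D_n(y_n)\,\mathrm{d}m\le\bar a_n$. Fatou's lemma gives $\liminf_nD_n(y_n)=0$ almost surely, so by \eqref{eq:cauchy} the sequence $(\Phi_n)$ is almost surely Cauchy. As in Proposition \ref{prop:existence}, its limit satisfies $\pi\Phi(\by)=y_0$ and $\Phi=T\Phi\theta$, now almost surely, and $\mu=\Phi_*m$ is an invariant lift.

Let $\nu$ be any lift, let $f$ be $1$-Lipschitz, and put $u=f\circ T^n$. Both $T^n_*\nu(f)=\nu(u)$ and $\mu(f)=\mu(u)$ lie between $\check\mu(u^-)$ and $\check\mu(u^+)$. Since $u^+-u^-\le D_n$, they differ by at most $\bar a_n$. Thus $\wass(T^n_*\nu,\mu)\le\bar a_n$, and taking $\nu$ invariant gives uniqueness.
\end{proof}

\begin{thebibliography}{APPV09}

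\bibitem[AB26]{AB}
J.~F. Alves and W.~Bahsoun.
\newblock Decay of correlations for partially hyperbolic skew-products.
\newblock arXiv:2607.21516, 2026.

\bibitem[AGY06]{AGY}
A.~Avila, S.~Gou\"ezel, and J.-C. Yoccoz.
\newblock Exponential mixing for the Teichm\"uller flow.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 104:143--211, 2006.

\bibitem[APPV09]{APPV}
V.~Araujo, M.~J. Pacifico, E.~R. Pujals, and M.~Viana.
\newblock Singular-hyperbolic attractors are chaotic.
\newblock {\em Trans. Amer. Math. Soc.}, 361(5):2431--2485, 2009.

\bibitem[BM17]{BM}
O.~Butterley and I.~Melbourne.
\newblock Disintegration of invariant measures for hyperbolic skew products.
\newblock {\em Israel J. Math.}, 219(1):171--188, 2017.

\bibitem[Bow08]{Bow}
R.~Bowen.
\newblock {\em Equilibrium states and the ergodic theory of Anosov diffeomorphisms}.
\newblock Lecture Notes in Mathematics 470. Springer, revised edition, 2008.

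\bibitem[CE11]{CE}
E.~Catsigeras and H.~Enrich.
\newblock SRB-like measures for $C^0$ dynamics.
\newblock {\em Bull. Pol. Acad. Sci. Math.}, 59(2):151--164, 2011.

\bibitem[DF99]{DF}
P.~Diaconis and D.~Freedman.
\newblock Iterated random functions.
\newblock {\em SIAM Review}, 41(1):45--76, 1999.

\bibitem[DM17]{DM}
L.~J. D\'iaz and E.~Matias.
\newblock Attracting graphs of skew products with non-contracting fiber maps.
\newblock arXiv:1710.03848, 2017.

\bibitem[Fer26]{Fer}
G.~Ferreira.
\newblock Quantitative Gibbs transfer in fiber-contracting extensions: thermodynamic formalism, Liv\v{s}ic theory, and sharp logarithmic distortion.
\newblock arXiv:2608.21352, 2026.

\bibitem[Klo21]{Klo}
B.~R. Kloeckner.
\newblock Extensions with shrinking fibers.
\newblock {\em Ergodic Theory Dynam. Systems}, 41, 2021.
\newblock Statements and numbering refer to arXiv:1812.08437.

\bibitem[Let86]{Let}
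G.~Letac.
\newblock A contraction principle for certain Markov chains and its applications.
\newblock {\em Contemp. Math.}, 50:263--273, 1986.

\bibitem[LW77]{LW}
F.~Ledrappier and P.~Walters.
\newblock A relativised variational principle for continuous transformations.
\newblock {\em J. London Math. Soc. (2)}, 16(3):568--576, 1977.

\bibitem[Par67]{Par}
K.~R. Parthasarathy.
\newblock {\em Probability measures on metric spaces}.
\newblock Academic Press, 1967.

\bibitem[Rok61]{Rok}
V.~A. Rokhlin.
\newblock Exact endomorphisms of a Lebesgue space.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 25:499--530, 1961.

\bibitem[Wal82]{Wal}
P.~Walters.
\newblock {\em An introduction to ergodic theory}.
\newblock Graduate Texts in Mathematics 79. Springer, 1982.

\end{thebibliography}
\end{document}
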